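\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D^b}}
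\newcommand{\ST}{\mathrm{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Yo}{\mathsf{E}}
\newcommand{\ol}{\overline}

\title[Crepant resolutions of compound del Pezzo singularities]{On crepant resolutions of compound del Pezzo singularities: \\ derived equivalences and Iyama-Wemyss mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van den Bergh conjectured that all crepant resolutions of a Gorenstein singularity, commutative or not, are derived equivalent.
We prove this, for all non-commutative and all projective crepant resolutions and in every dimension, for the total spaces of equimultiple deformations of the cone over a smooth del Pezzo surface of degree at least three.
Examples are the cones over cubic hypersurfaces that are smooth in codimension two, and the bases of the $4$-fold Mukai flop and the $5$-fold standard flop.
For cones over smooth del Pezzo varieties we show in addition that any two non-commutative crepant resolutions are connected by Iyama-Wemyss mutations.
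The proofs rest on a Lefschetz theorem that reduces both questions to dimension three.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

By Li's classification \cite{Li19}, the simple flops of dimension at most five are built from standard flops, Mukai flops and the Abuaf flop.
Each model is a derived equivalence, and the equivalence passes through a \textit{non-commutative crepant resolution} (=NCCR) of the base; for the Abuaf flop this is due to Segal \cite{Seg16}.
Hara studied several natural NCCRs of the bases of the Mukai flop \cite{H17a} and of the Abuaf flop \cite{H17b}, and joined them by explicit chains of \textit{Iyama-Wemyss mutations} (=IW mutations).
These results are evidence for the following conjecture and question.

\begin{conj}[{\cite[Conjecture 4.6]{VdB04b}}] \label{conj}
All crepant resolutions and all NCCRs of a normal Gorenstein $\CC$-algebra are derived equivalent.
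\end{conj}

\begin{que} \label{que}
For which singularities are all NCCRs connected by IW mutations?
\end{que}

Much is known in dimension three.
Projective crepant resolutions are derived equivalent \cite{Bri02}, and so are NCCRs \cite{IW13}.
Nordskova and Van den Bergh \cite{NV26} recently proved that the NCCRs of the anticanonical cone over a del Pezzo surface are connected by mutations.

In higher dimensions, most results compare NCCRs of a prescribed form, for example toric ones \cite{SVB22}, or pairs that satisfy a depth condition \cite{IW13}.
To treat \textit{all} NCCRs one has to control modules of unbounded rank about which nothing is given in advance.
In this article we do so for a class of singularities of arbitrary dimension.

\subsection{Derived equivalences for compound del Pezzo singularities}

Let $D$ be a smooth del Pezzo surface of degree $d \geq 3$.
Put $H := -K_D$, and let $R_D := \prod_{j \geq 0} H^0(D, \OO(jH))$ be the completed cone over $D$.

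\begin{defi} \label{def cdp}
A complete Noetherian local $\CC$-algebra $(R, \mm)$ is a \textit{compound del Pezzo singularity} of degree $d$ if there are $t_1, \dots, t_c \in \mm$ such that
\begin{enumerate}
\item[(a)] $R/(t_1, \dots, t_c) \simeq R_D$ for some $D$ as above, and
\item[(b)] the classes of $t_1, \dots, t_c$ in $\mm/\mm^2$ form a regular sequence on $\mathrm{gr}_{\mm} R$.
\end{enumerate}
\end{defi}

The singularity need not be isolated or graded.

\begin{eg}
The completions of the following are compound del Pezzo singularities.
\begin{enumerate}
\item[(1)] The cone over a del Pezzo variety $V$, by which we mean an arithmetically Cohen-Macaulay variety, possibly singular, that has some $D \subset \PP^d$ as a linear section.
\item[(2)] Every hypersurface $f(x_1, \dots, x_4) + \sum_a t_a g_a(x,t) = 0$, where $f$ defines a smooth cubic surface and the $g_a$ vanish to order at least two.
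\item[(3)] The variety of $3 \times 3$ matrices of rank at most one, and its traceless part. These are the bases of the $5$-fold standard flop and of the $4$-fold Mukai flop. One may also impose $\mathrm{tr} = s^m$ with a new variable $s$.
\end{enumerate}
\end{eg}

There is a restriction map $\Cl(R) \to \Cl(R_D) = \Pic(D)/\ZZ H$.
Let $\Delta(R) \subset H^{\perp} \subset \Pic(D)$ be the orthogonal complement of its image, with the negative of the intersection form.

\begin{thm}[= Proposition \ref{prop block}, Theorem \ref{thm nccr}, Theorem \ref{thm comm}] \label{thmA}
Let $R$ be a compound del Pezzo singularity of degree $d$ and of any dimension.
\begin{enumerate}
\item[(1)] All NCCRs of $R$ and all projective crepant resolutions of $\Spec R$ are derived equivalent.
\item[(2)] If one of them exists, then $\Delta(R)$ is zero or a root lattice $A_{k-1}$ with $k \geq 2$. Every NCCR has $12 - d$ simple modules in the first case and $12 - d - k$ in the second.
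\end{enumerate}
\end{thm}

\subsection{NCCRs and IW mutations}

For isolated cones we also answer Question \ref{que}.

\begin{thm}[= Theorem \ref{thm mutation}] \label{thmB}
Let $R$ be the completed cone over a smooth del Pezzo variety of dimension at least three and degree at least three.
Then any two modules that give NCCRs of $R$ are connected by IW mutations.
\end{thm}

In particular, every NCCR of the base of the $4$-fold Mukai flop or of the $5$-fold standard flop is obtained by mutations from $L^{-1} \oplus R \oplus L$, where $L$ generates $\Cl(R)$.

\subsection{Reduction to dimension three}

Both theorems use the following result, which has nothing to do with del Pezzo surfaces.

\begin{thm}[= Theorem \ref{thm lef}] \label{thmC}
Let $R$ be a complete local $\CC$-algebra and $I$ an ideal generated by a regular sequence, such that $R/I$ is a three dimensional isolated Gorenstein singularity.
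Two NCCRs $\Lambda$ and $\Gamma$ of $R$ are $R$-linearly derived equivalent if and only if $\Lambda/I\Lambda$ and $\Gamma/I\Gamma$ are $R/I$-linearly derived equivalent.
The same holds for being connected by IW mutations.
\end{thm}

The algebra $\Lambda/I\Lambda$ usually has infinite global dimension, so the three dimensional theorems quoted above do not apply to it.
When $R/I = R_D$, we complete it to an NCCR of $R_D$, which comes from an exceptional collection by \cite{NV26}.
We prove that the added bundles can be taken to form a single block of mutually orthogonal objects.
An argument with lattice polygons then shows that mutations which do not break up this block reduce it to a block of line bundles.
Finally, two such blocks are related by spherical twists and line bundles.

Several ideas come from earlier work.
Blocks go back to Karpov and Nogin \cite{KN98}.
The polygons are those of Hille and Perling \cite{HP11, Per18}, and descent to minimal polygons is used in \cite{KNP17, NV26}.
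Lattices like $\Delta(R)$ organize the classification of del Pezzo varieties in \cite{KP23}.
Enomoto \cite{Eno26} also compares modification algebras by reduction modulo a regular sequence.

We do not settle Conjecture \ref{conj} in general.
Nor is the base of the Abuaf flop covered by Theorems \ref{thmA} and \ref{thmB}.
Its threefold section is a cone over a K3 surface, so only Theorem \ref{thmC} applies to it.

\subsection{Plan of the article}
Section \ref{sect prelim} collects known results.
Section \ref{sect lef} proves Theorem \ref{thmC}.
Section \ref{sect poly} studies the polygon of an exceptional collection.
Theorem \ref{thmA} is proved in Section \ref{sect equiv} and Theorem \ref{thmB} in Section \ref{sect mut}.

\subsection{Notations}
All local rings are Noetherian $\CC$-algebras with residue field $\CC$.
\begin{enumerate}
\item[$\bullet$] $\add M$ : the direct summands of finite direct sums of copies of $M$.
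\item[$\bullet$] $\Perf$ : the category of perfect complexes.
\item[$\bullet$] ${}^{\perp}\{S_j\}$ : the objects $G$ with $\RHom(G, S_j) = 0$ for all $j$.
\item[$\bullet$] $[b]_+ := \max(b, 0)$.
\item[$\bullet$] $\langle (a,b), (a',b') \rangle := ab' - ba'$.
\item[$\bullet$] MCM : maximal Cohen-Macaulay.
\end{enumerate}

\section{Preliminaries} \label{sect prelim}

\subsection{NCCRs and Iyama-Wemyss mutation}

Let $R$ be a complete local normal Gorenstein ring.
A non-zero reflexive module $M$ is \textit{modifying} if $\End_R(M)$ is MCM.
It \textit{gives an NCCR} if $\End_R(M)$ also has finite global dimension.
Only $\add M$ matters, so we usually take $M$ to have no repeated summands.
A modifying module is locally free on the regular locus of $\Spec R$ \cite[Theorem 4.4]{AG60}.

Write $M = W \oplus M_i$ with $M_i$ indecomposable and $W \neq 0$.
A map $B \to M_i$ with $B \in \add W$ is a \textit{right $(\add W)$-approximation} if every map $W \to M_i$ factors through it.
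The \textit{right mutation} replaces $M_i$ by the kernel of a minimal right approximation.
Left approximations and the \textit{left mutation} are defined by dualizing.
Both are called IW mutations.

A \textit{tilting object} of a triangulated category is a classical generator without self-extensions in non-zero degrees.
Two $R$-algebras $\Lambda$ and $\Gamma$ are \textit{$R$-linearly derived equivalent} if $\Perf \Lambda$ has a tilting object $T$ with $\End(T) \simeq \Gamma$ as $R$-algebras.

\begin{thm}[{\cite[Sections 4--6]{IW14}}] \label{thm IW}
\begin{enumerate}
\item[(1)] Left and right mutations are mutually inverse operations on modifying modules. They preserve the $R$-linear derived equivalence class of the endomorphism ring, and the property of giving an NCCR.
\item[(2)] If $M$ gives an NCCR and $M \oplus N$ is modifying, then $N \in \add M$.
\item[(3)] If $\dim R = 3$ and $R$ has an NCCR, then every modifying module is a summand of a module that gives an NCCR.
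\end{enumerate}
\end{thm}

\subsection{Cones over del Pezzo surfaces} \label{subsect cone}

Let $Z \to \Spec R_D$ be the crepant resolution obtained from the total space of $K_D$ by base change.
Let $p \colon Z \to D$ be the projection, $\iota \colon D \to Z$ the zero section, and $\ol U := Z \setminus D$ the punctured spectrum.
Then $\Pic Z = \Pic D$ and $\Pic \ol U = \Pic(D)/\ZZ H$.
For a vector bundle $E$ on $D$ put $\Gamma_*(E) := H^0(\ol U, p^*E)$.
This module is MCM if and only if $H^1(D, E(mH)) = 0$ for all $m \in \ZZ$.

Put $n := 12 - d = \rk K_0(D)$.
For $x \in K_0(D)$ put $v(x) := (\rk x, c_1(x) \cdot H) \in \ZZ^2$.
Riemann-Roch gives
\[ \chi(x,y) - \chi(y,x) = \langle v(x), v(y) \rangle. \]
A full exceptional collection $(E_1, \dots, E_n)$ of vector bundles is \textit{very strong} if $\Ext^{>0}(E_i, E_j(mH)) = 0$ for all $i$, $j$ and all $m \geq 0$.
Such collections exist \cite[Proposition 7.3]{VdB04b}.
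The bundle $\bigoplus_i p^*E_i$ is then tilting on $Z$, and its endomorphism ring
\[ \Sigma = \End_{R_D}\Bigl(\bigoplus_i \Gamma_*(E_i)\Bigr) = \prod_{m \geq 0} \bigoplus_{i,j} \Hom_D(E_i, E_j(mH)) \]
is an NCCR.

\begin{thm}[\cite{NV26}] \label{thm NV}
Every $R_D$-module without repeated summands that gives an NCCR has the form $\bigoplus_i \Gamma_*(E_i)$ for a very strong collection.
\end{thm}

Let $s_1, \dots, s_n$ be the dual exceptional objects, defined by $\RHom_D(E_i, s_j) = \CC^{\delta_{ij}}$.
The objects $\iota_* s_j$ correspond to the simple $\Sigma$-modules.
We put
\[ r_i := \rk E_i, \quad \mu_i := c_1(E_i) \cdot H / r_i, \quad v_i := v(s_i), \quad b_{ij} := \langle v_i, v_j \rangle. \]
Let $G = (\chi(E_i, E_j))$ be the Gram matrix and $C := G^{-1}$.
Both are upper unitriangular, and $\chi(s_i, s_j) = C_{ji}$.

\begin{prop} \label{prop known}
\begin{enumerate}
\item[(1)] \textup{(\cite{Gor89, KO95})} For every exceptional object $s$ on $D$, the vector $v(s)$ is primitive. An exceptional bundle is determined by $c_1/\rk$.
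\item[(2)] \textup{(\cite{BS10, IR08})} The quiver of $\Sigma$ has no loops or $2$-cycles, and its skew-symmetric matrix is $(b_{ij})$.
The minimal left and right approximations of $\Gamma_*(E_i)$ by the other summands are, in some order, by
\[ \bigoplus_j \Gamma_*(E_j)^{\oplus [b_{ij}]_+} \quad \text{and} \quad \bigoplus_j \Gamma_*(E_j)^{\oplus [-b_{ij}]_+}. \]
The two mutations at $i$ agree. The new summand has rank $r_i' = \sum_j r_j [b_{ij}]_+ - r_i$. The new matrix is given by $b'_{ij} = -b_{ij}$ and
\[ b'_{jl} = b_{jl} + [b_{ji}]_+[b_{il}]_+ - [-b_{ji}]_+[-b_{il}]_+ \quad (j, l \neq i). \]
\end{enumerate}
\end{prop}

Extend the collection to a helix by $E_{i+n} := E_i(H)$.
Any $n$ consecutive members form a very strong collection with the same module.
For $i < j < i + n$ we have $\dim \Hom(E_i, E_j) = r_i r_j (\mu_j - \mu_i)$.
Hence the slopes are non-decreasing, and members of equal slope are mutually orthogonal.
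This gives the first part of the next lemma.
The second part follows by taking minimal projective resolutions over $\Sigma$.

\begin{lem} \label{lem thread}
\begin{enumerate}
\item[(1)] If $1 \leq j \leq n$ and $\mu_j = \mu_1$, then $s_j = E_j$.
\item[(2)] For $F \subset \{1, \dots, n\}$, the bundle $\bigoplus_{i \notin F} p^*E_i$ is a tilting object of ${}^{\perp}\{\iota_* s_j\}_{j \in F} \subset \Db(Z)$.
\end{enumerate}
\end{lem}

A \textit{root} is a class $\alpha \in H^{\perp}$ with $\alpha^2 = -2$.
A \textit{line} is a $(-1)$-curve, and a \textit{conic} is the fibre class of a conic bundle.

\begin{lem} \label{lem acm}
If $x$ is zero, a root or a conic, then $\Gamma_*(\OO(\pm x))$ is MCM.
\end{lem}

\begin{proof}
The groups $H^1(D, \OO(\pm x))$ vanish.
For $m \geq 1$ the bundle $\OO(\pm x + mH)$ has positive degree on a smooth curve in $|H|$, so $H^1(D, \OO(\pm x + mH)) = 0$ by induction on $m$.
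Serre duality gives the case $m < 0$.
\end{proof}

\subsection{Spherical twist}

The sheaf $\iota_*\OO_D$ is spherical.
Let $\ST$ be the twist around it \cite{ST01}, and let $\mathcal{G}$ be the group of autoequivalences of $\Db(Z)$ generated by $\ST$, the shift and the line bundles.

\begin{lem} \label{lem twist}
\begin{enumerate}
\item[(1)] If $\Psi \in \mathcal{G}$ and $\End(T)$ is torsion free, then the isomorphism $\End(T) \to \End(\Psi T)$ is $R_D$-linear.
\item[(2)] For a conic $x$ and a line $f$ we have
\[ \ST(\iota_*\OO(x)) = \iota_*\OO(-x)[1], \quad \ST(\iota_*\OO(f)) = \OO_f(-1), \quad \ST(\OO_f) = \iota_*\OO(-f)[1]. \]
\end{enumerate}
\end{lem}

\begin{proof}
The natural transformations $\mathrm{id} \to \ST$ and $\ST^{-1} \to \mathrm{id}$ are isomorphisms over $\ol U$, and $\End(T)$ injects into $\End(T|_{\ol U})$.
This gives (1).
For each of the three sheaves $s$ in (2) we have $\RHom_D(s, \OO_D) = 0$, and so $\RHom_Z(\iota_*\OO_D, \iota_* s) = H^0(D, s)$.
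The twist is therefore the cone of the evaluation map on $D$.
\end{proof}

\section{Threefold sections} \label{sect lef}

In this section $R$ is a complete local ring, $t_1, \dots, t_c$ is a regular sequence generating an ideal $I$, and $\ol R := R/I$ is any three dimensional isolated Gorenstein singularity.
Put $X := \Spec R$, and let $\ol U \subset X$ be the punctured spectrum of $\ol R$.

The scheme $X$ is regular at the points of $\ol U$.
A closed subset of $X$ disjoint from $\ol U$ has dimension at most $c$, so it has codimension at least three.
In particular $R$ is normal and Gorenstein, and we have the following principle.
\begin{equation} \label{eq star}
\text{A map of reflexive $R$-modules that is bijective at the points of $\ol U$ is an isomorphism.}
\end{equation}
The \textit{section} of a modifying module $M$ is the reflexive $\ol R$-module $\ol M := H^0(\ol U, M|_{\ol U})$.

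\begin{lem} \label{lem section}
Let $M$ be modifying and $\Lambda := \End_R(M)$.
Then $\ol M$ is modifying and $\End_{\ol R}(\ol M) = \Lambda/I\Lambda$.
The indecomposable summands of $M$ and $\ol M$ correspond bijectively, and taking sections commutes with IW mutations.
\end{lem}

\begin{proof}
The $\ol R$-module $\Lambda/I\Lambda$ is MCM and agrees with $\End(\ol M)$ on $\ol U$, so the two are equal.
Summands correspond because idempotents lift.
It follows also that a right $(\add W)$-approximation $B \to M_i$ restricts to a right $(\add \ol W)$-approximation.
At the points of $\ol U$ it is a surjection of free modules, so the section of its kernel is the kernel of its restriction.
Left mutations are dual.
\end{proof}

\subsection{Rigidity}

\begin{lem} \label{lem rigid}
\begin{enumerate}
\item[(1)] Let $\ol \Lambda$ be the endomorphism ring of a modifying $\ol R$-module. Let $R'$ be a complete local ring that is a flat deformation of $\ol R$ over a complete local ring $(A, \mathfrak{a})$. Then, up to isomorphism, $\ol \Lambda$ has at most one deformation to a finite $R'$-algebra that is flat over $A$.
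\item[(2)] Modifying $R$-modules with isomorphic sections are isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ol \Lambda$ has depth three, $H^0(\ol U, \ol \Lambda) = \ol \Lambda$ and $H^1(\ol U, \ol \Lambda) = 0$.

(1) Let $\Lambda$ and $\Lambda'$ be two deformations.
Modulo $\mathfrak{a}^j$ they are Azumaya algebras on a thickening of $\ol U$.
An isomorphism modulo $\mathfrak{a}^j$ lifts locally to the next thickening, and the lifts form a torsor under $(\ol \Lambda/\OO_{\ol U}) \otimes \mathfrak{a}^j/\mathfrak{a}^{j+1}$.
The trace makes $\ol \Lambda/\OO_{\ol U}$ a summand of $\ol \Lambda$, so the torsor is trivial.
We obtain compatible isomorphisms for all $j$.
Now take global sections and pass to the limit.

(2) Let $\ol \varphi \colon \ol M \to \ol N$ be an isomorphism and put $\Lambda := \End_R(M)$.
By the vanishing of $H^1$, it lifts to an element $\varphi$ of
\[ P := \varprojlim_j H^0\bigl(\ol U, \Hom_R(M,N) \otimes R/I^j\bigr). \]
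Composition with $\varphi$ identifies $P$ with $\varprojlim \Lambda/I^j\Lambda = \Lambda$.
The natural map $\Hom_R(M,N) \to P$ is therefore a map of reflexive modules that are free at the points of $\ol U$.
Modulo $I$ it is an isomorphism on $\ol U$, so it is an isomorphism by \eqref{eq star}.
Thus $\varphi$ is a homomorphism $M \to N$, and it is an isomorphism by \eqref{eq star} again.
\end{proof}

\subsection{Lifting tilting objects}

The next lemma is a variant of Rickard's lifting theorem \cite{Ric91}.

\begin{lem} \label{lem lift}
Let $\mathcal{Y}$ be a finite $R$-algebra or a projective $R$-scheme on which $t_1, \dots, t_c$ is a regular sequence, and let $\ol{\mathcal{Y}}$ be its reduction modulo $I$.
Every tilting object $\ol T$ of $\Perf \ol{\mathcal{Y}}$ lifts to a tilting object $T$ of $\Perf \mathcal{Y}$.
The sequence $t_1, \dots, t_c$ is regular on $\End(T)$, and $\End(T)/I\End(T) = \End(\ol T)$.
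\end{lem}

\begin{proof}
The obstruction to lifting from $R/I^j$ to $R/I^{j+1}$ lies in $\Ext^2(\ol T, \ol T) \otimes_{\ol R} I^j/I^{j+1} = 0$; see \cite{Ric91, Lie06}.
The formal lift comes from a perfect complex $T$.
For an algebra this follows from completeness, and for a scheme from Grothendieck's existence theorem for complexes \cite[Theorem 5.3.2]{Lur11}.

The complex $\RHom(T,T)$ has finitely generated cohomology, and its tensor product with the Koszul complex of $t_1, \dots, t_c$ is $\End(\ol T)$, placed in degree zero.
Applying Nakayama's lemma to one $t_a$ at a time shows that $\RHom(T,T)$ lies in degree zero and that the sequence is regular on it.

Let $P$ be perfect.
The cone of $\RHom(T,P) \otimes^{\mathrm{L}}_{\End(T)} T \to P$ is bounded above, has coherent cohomology, and has zero derived restriction to $\ol{\mathcal{Y}}$.
Hence it is zero, and $T$ is a generator.
\end{proof}

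\begin{thm} \label{thm lef}
Let $M$ and $N$ be modifying $R$-modules.
\begin{enumerate}
\item[(1)] $\End_R(M)$ and $\End_R(N)$ are $R$-linearly derived equivalent if and only if $\End_{\ol R}(\ol M)$ and $\End_{\ol R}(\ol N)$ are $\ol R$-linearly derived equivalent.
\item[(2)] $M$ and $N$ are connected by IW mutations if and only if $\ol M$ and $\ol N$ are.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A tilting object with MCM endomorphism ring reduces modulo $I$ to a tilting object.
Conversely, let $\ol T$ be a tilting object over $\End(\ol M)$ with $\End(\ol T) \simeq \End(\ol N)$, and let $T$ be its lift.
Both $\End(T)$ and $\End_R(N)$ are deformations of $\End(\ol N)$ that are flat over $\CC[[t_1, \dots, t_c]]$.
They are isomorphic $R$-algebras by Lemma \ref{lem rigid} (1).

(2) Combine Lemma \ref{lem section} and Lemma \ref{lem rigid} (2).
\end{proof}

\section{The polygon of an exceptional collection} \label{sect poly}

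\subsection{Construction}

Fix a very strong collection on $D$.
Put
\[ q_i := v_i/r_i, \qquad u_0 := (0,-1), \qquad u_i := u_{i-1} + r_i v_i. \]
The class of a point is $\sum_i r_i s_i$, so $\sum_i r_i v_i = 0$ and $u_n = u_0$.
We read the indices of $u_i$, $v_i$ and $q_i$ modulo $n$.
The next proposition is essentially known \cite{HP11, Per18, NV26}; we prove it in the form that we need.

\begin{prop} \label{prop polygon}
The $u_i$ are primitive vectors that run once around the boundary of a convex polygon $P$ with $0$ in its interior.
The polygon
\[ Q := \{ x \in \mathbb{R}^2 \mid \langle u_i, x \rangle \leq 1 \text{ for all } i \} \]
has the following properties.
\begin{enumerate}
\item[(1)] Its vertices are the $q_i$. We have $v_i = v_j$ if and only if $q_i = q_j$, if and only if $\mu_i - \mu_j \in d\ZZ$.
\item[(2)] It has area $d/2$, exactly $d$ lattice points on its boundary, and no interior lattice point other than $0$.
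\item[(3)] We have $r_i' < r_i$ if and only if $-q_i$ lies in the interior of $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Pairing $s_i$ with the class of a point gives
$\langle u_0, v_i \rangle = \rk s_i = r_i + \sum_{j<i} r_j \langle v_i, v_j \rangle$.
Hence
\begin{equation} \label{eq height}
\langle u_{i-1}, v_i \rangle = \langle u_i, v_i \rangle = r_i > 0.
\end{equation}
For primitive $w$ let $\tau_w(x) := x + \langle x, w \rangle w$.
Then $\tau_{v_i}$ fixes $q_i$ and sends $u_{i-1}$ to $u_i$, so all $u_i$ are primitive.

For $i < n$ we have $\langle v_i, v_{i+1} \rangle = -C_{i,i+1} = \chi(E_i, E_{i+1})$, so $\langle q_i, q_{i+1} \rangle = \mu_{i+1} - \mu_i \geq 0$.
This also holds for $i = n$, since $[s_1] = [E_1]$ and $[s_n] = [E_n(-H)]$.
By \eqref{eq height}, both $q_i$ and $q_{i+1}$ lie on the line $\ell_i := \{ \langle u_i, - \rangle = 1 \}$, and therefore
\begin{equation} \label{eq edge}
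q_i - q_{i+1} = (\mu_{i+1} - \mu_i) u_i.
\end{equation}
It follows that $\tau_{v_n} \cdots \tau_{v_1}$ fixes $u_0$ and sends $q_1$ to $q_1 + d u_0$, so it equals $\tau_{u_0}^{-d}$.

Lift this identity to the universal cover of $\mathrm{SL}_2(\mathbb{R})$, in which the preimage of $\mathrm{SL}_2(\ZZ)$ is the braid group on three strands.
The canonical lift of each $\tau_w$ has degree one, and the full turn has degree twelve.
If the closed path $u_0, \dots, u_n$ winds $m$ times around $0$, we obtain $n = 12m - d$.
So $m = 1$.
The path never turns right, so it bounds a convex polygon.

Now (1) and the formula for the area follow from \eqref{eq height} and \eqref{eq edge}.
The lattice automorphism $\tau_{v_i}$ maps $\ell_{i-1}$ onto $\ell_i$ and fixes $q_i$.
These maps unroll the boundary of $Q$ onto a half-open interval of lattice length $d$ in $\ell_0$, which contains exactly $d$ lattice points.
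An interior lattice point $x$ satisfies $\langle u_i, x \rangle \leq 0$ for all $i$, so $x = 0$.

Finally, the function $\langle -, v_i \rangle$ has maximum $r_i$ on $P$, and its range has length $\sum_j r_j [b_{ij}]_+$.
So its minimum is $-r_i'$, that is, $\max_j \langle u_j, -q_i \rangle = r_i'/r_i$.
This gives (3).
\end{proof}

\subsection{Minimal collections}

We call the collection \textit{minimal} if no $-q_i$ lies in the interior of $Q$.
Let $Q_0$ be the convex hull of the $d+1$ lattice points of $Q$.
It is two dimensional, because $d \geq 3$ and a ray from $0$ meets $\partial Q$ only once.
By Pick's formula, either $0$ is interior to $Q_0$ and $Q_0 = Q$, or $0 \in \partial Q_0$ and
\begin{equation} \label{eq half}
\mathrm{area}(Q \setminus Q_0) = 1/2.
\end{equation}

\begin{lem} \label{lem halfplane}
For a minimal collection, no linear function is negative on all lattice points of $\partial Q$.
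\end{lem}

\begin{proof}
Suppose otherwise.
Then these points span a strictly convex cone $\Omega$, whose extremal rays pass through two of them, $g$ and $g'$.
The points $-g$ and $-g'$ are not in $Q$.
Let $\delta \geq 1/2$ be the area of the triangle $0gg'$.
By \eqref{eq half}, the area of $Q \setminus \Omega$ is at most $1/2$.

Assume first that $Q$ has a vertex $q = -ag - bg'$ with $a, b \geq 0$.
The triangles $0gq$ and $0qg'$ have total area $(a+b)\delta$, so $(a+b)\delta \leq 1/2$.
If $a + b < 1$, then $-q$ is interior to $Q$.
Hence $a + b = 1$ and $g, g'$ is a basis of $\ZZ^2$, and $a, b > 0$ because $-g, -g' \notin Q$.
A third lattice point of $\partial Q$ has both coordinates at least one in this basis.
So $Q$ has points on both sides of the line $gg'$, and the open segment $gg'$ is interior to $Q$.
This segment contains $-q$, a contradiction.

Thus $-\Omega$ contains no vertex, and it meets $\partial Q$ inside a single edge $qq'$.
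Choose real linear coordinates in which
\[ q = (-1, 1), \quad q' = (1,1), \quad g = (x_1, -h_1), \quad g' = (x_2, -h_2), \quad -1 < x_1/h_1 < x_2/h_2 < 1. \]
We have $h_1, h_2 > 1$, since $-g, -g' \notin Q$.
The point $g/h_1$ is interior to $Q$, while the points $(\pm 1, -1)$ are not.
So the slice of $Q$ at height $-1$ lies between these two points.
Joining $g$ and $g'$ to $q$ and $q'$, we deduce $|x_1|, |x_2| \leq 1$.

The triangles $0q'q$, $0qg$ and $0g'q'$ have disjoint interiors contained in $Q \setminus \Omega$.
In our coordinates, twice their total area minus twice the area of $0gg'$ is
\[ 2 + (h_1 - x_1) + (h_2 + x_2) - (x_2h_1 - x_1h_2) = 4 + (1 - x_2)(h_1 - 1) + (1 + x_1)(h_2 - 1) > 0. \]
So $Q \setminus \Omega$ has area greater than $\delta$, a contradiction.
\end{proof}

\begin{prop} \label{prop minimal}
Let the collection be minimal.
\begin{enumerate}
\item[(1)] If $v_i = v_j$ for some $1 \leq i < j \leq n$, then $r_i = r_j = 1$.
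\item[(2)] If $d \geq 6$, then $r_i = 1$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $v := v_i$ and $r := r_i$, and suppose $r \geq 2$.
The edge of $P$ in the direction $v$ has length at least $2r$, so its midpoint $u$ satisfies $u \pm r v \in P$.
Hence every $x \in Q$ satisfies
\[ \langle u, x \rangle + r |\langle v, x \rangle| \leq 1. \]
By minimality, $Q \cap \mathbb{R}v$ lies between $-v/r$ and $v/r$, so it contains no non-zero lattice point.
Every lattice point $x$ of $\partial Q$ therefore has $|\langle v, x \rangle| \geq 1$ and $\langle u, x \rangle \leq 1 - r < 0$.
This contradicts Lemma \ref{lem halfplane}.

(2) If $Q = Q_0$, then all $q_i$ are integral and all $r_i$ equal one.
Otherwise $Q_0$ has no interior lattice point.
A lattice polygon with this property has lattice width one or is twice the standard triangle, and the latter has only six lattice points.
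By Lemma \ref{lem halfplane}, the origin is not a vertex of $Q_0$.
So in suitable lattice coordinates $Q_0$ has the vertices $(\pm 1, 0)$, $(-m, -1)$ and $(m', -1)$, where $m + m' = d - 3 > 2$.

Let $q = (x,y)$ be a vertex of $Q$ with $y > 0$.
Then $y \leq 1/2$ by \eqref{eq half}.
The points $(\pm 1, 0)$ lie on $\partial Q$, so joining $q$ to the lower vertices of $Q_0$ gives
\[ x \leq 1 - (m'-1)y < 1 + (m-1)y, \qquad -x \leq 1 - (m-1)y < 1 + (m'-1)y. \]
These inequalities say that $-q$ is interior to $Q_0$, a contradiction.
\end{proof}

\section{Derived equivalences} \label{sect equiv}

From now on $R$ is a compound del Pezzo singularity, so that Section \ref{sect lef} applies with $\ol R = R_D$.

\subsection{The missing summands form a block}

Let $M$ give an NCCR $\Lambda$ of $R$.
By Theorems \ref{thm IW} and \ref{thm NV} there are a very strong collection and a set $F$ of indices with
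\[ \ol M = \bigoplus_{i \notin F} \Gamma_*(E_i). \]
We call these data a \textit{completion} of $\ol M$.
It is a \textit{block completion} if the $v_j$ with $j \in F$ are all equal, or equivalently if the corresponding rows of $(b_{ij})$ are equal.

\begin{prop} \label{prop block}
The module $\ol M$ has a block completion.
If $\Delta(R) = 0$, then $F$ is empty.
Otherwise, in every block completion, $k := |F|$ is at least two and $\Delta(R)$ is the lattice $A_{k-1}$ with roots $c_1(s_j) - c_1(s_l)$ for distinct $j, l \in F$.
\end{prop}

\begin{proof}
Start with any completion.
The algebra $\ol \Lambda := \End(\ol M)$ is a corner of $\Sigma$, so it is the completion of a non-negatively graded algebra.
Its degree zero part is directed, and so has finite global dimension.
Let $S$ be the sum of the simple $\ol \Lambda$-modules.
The algebra $\Yo := \Ext^*_{\ol \Lambda}(S,S)$ is bigraded, where $\Yo^{i,j}$ is dual to the generators of degree $j$ in the $i$-th term of the minimal resolution of $S$.
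We have $\Yo^{i,j} = 0$ for $j < 0$, and also for fixed $j$ and $i \gg 0$.

\vspace{2mm}
\noindent
\textbf{Step 1.} \textit{$\Yo$ is a finite module over a subalgebra generated by central elements of $\Yo^{2,1}$.}

The central regular sequence $t_1, \dots, t_c$ defines Eisenbud operators $\xi_1, \dots, \xi_c \in \Yo^2$ \cite{Eis80}.
They are the images of the Hochschild classes of the deformation $\Lambda$ of $\ol \Lambda$, so they are central.
Their Koszul complex on $\RHom_{\ol \Lambda}(S,S)$ is $\RHom_{\Lambda}(S,S)$, which has finite dimensional cohomology.
Hence $\Yo$ is finite over $\CC[\xi_1, \dots, \xi_c]$, as in \cite{Gul74}.

Let $\mathcal{T}$ be the vector space of first order deformations of the pair consisting of $\ol R$ and the $\ol R$-algebra $\ol \Lambda$.
It has linear $\CC^{\times}$-equivariant maps to $T^1(\ol R)$ and to $\Yo^2$.
The first map is injective by Lemma \ref{lem rigid} (1).
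So $\mathcal{T}$ is a graded subspace of $T^1(\ol R)$, and its part of weight $-j$ maps to $\Yo^{2,j}$.
The operator $\xi_a$ is the image of the Kodaira-Spencer class $\kappa_a \in \mathcal{T}$ of $R$ in the direction $t_a$.

Condition (b) of Definition \ref{def cdp} implies $I \cap \mm^j = I\mm^{j-1}$ \cite{VV78}.
Thus $\kappa_a$ perturbs each equation of $\ol R$ of degree $j$ by terms of degree at least $j-1$.
In other words, its weights are at least $-1$.
So $\xi_a = \xi_a' + \xi_a''$ with $\xi_a' \in \Yo^{2,1}$ and $\xi_a'' \in \Yo^{2,0}$.
Both components are central, and $\xi_a''$ is nilpotent.
Therefore $\Yo$ is finite over $\CC[\xi_1', \dots, \xi_c']$.

\vspace{2mm}
\noindent
\textbf{Step 2.} \textit{Let $C_F$ be the principal submatrix of $C$ indexed by $F$. Then $C_F^{-1}C_F^{\mathsf{T}}$ is unipotent.}

Let $h_{\Sigma}(z)$ and $h_{\ol \Lambda}(z)$ be the matrix Hilbert series.
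The entries of $h_{\ol \Lambda}(z)^{-1}$ are the series $\sum (-1)^i \dim \Yo^{i,j} z^j$ taken for pairs of simple modules.
By Step 1 they lie in $\ZZ[z, (1-z)^{-1}]$, and so does $1/\det h_{\ol \Lambda}$.

By Serre duality, the unipotent operator $- \otimes \OO(H)$ has the matrix $C^{\mathsf{T}}G$ in the basis $[E_i]$.
Hence $h_{\Sigma} = G(1 - zC^{\mathsf{T}}G)^{-1}$.
So $h_{\Sigma}^{-1} = C - zC^{\mathsf{T}}$, and this matrix has determinant $(1-z)^n$.
Since $h_{\ol \Lambda}$ is the principal submatrix of $h_{\Sigma}$ complementary to $F$, Jacobi's identity gives
\[ \frac{1}{\det h_{\ol \Lambda}(z)} = \frac{(1-z)^n}{\det(C_F - zC_F^{\mathsf{T}})}. \]
The denominator on the right thus has no root other than $z = 1$.

\vspace{2mm}
\noindent
\textbf{Step 3.} \textit{There is a block completion.}

Put $K_F := \bigoplus_{j \in F} \QQ [s_j]$, and define $\sigma \colon K_F \to K_F$ by $\chi(x,y) = \chi(y, \sigma x)$.
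By Step 2, $\sigma$ is unipotent.
We have
\[ \chi(y, (\sigma - 1)x) = \langle v(x), v(y) \rangle \quad (x, y \in K_F). \]
Suppose $\sigma \neq 1$.
Then $v \colon K_F \to \QQ^2$ is surjective, and its kernel is the kernel of $\sigma - 1$.
By unipotence this kernel contains a non-zero class of the form $x = (\sigma - 1)y$.
Now $v(x) = 0$ and
\[ -c_1(x)^2 = \chi(x,x) = \langle v(y), v(x) \rangle = 0. \]
The Hodge index theorem gives $c_1(x) = 0$, so $x$ is a non-zero multiple of the class of a point.
This is impossible, because $\chi(E_i, x) = 0$ for $i \notin F$.

So $\sigma = 1$, that is, $b_{jl} = 0$ and $\chi(s_j, s_l) = \delta_{jl}$ for $j, l \in F$.
The primitive vectors $v_j$ with $j \in F$ thus agree up to sign.
Mutation at $j \in F$ does not change $\ol M$.
It negates the row $j$ of $(b_{ij})$ and leaves the other rows indexed by $F$ unchanged.
We can therefore make these rows equal.

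\vspace{2mm}
\noindent
\textbf{Step 4.} \textit{The lattice.}

Take a block completion.
For a reflexive $R$-module $L$, a finite projective resolution of the $\Lambda$-module $\Hom_R(M,L)$ gives a finite resolution of $L$ by objects of $\add M$ on the regular locus.
Hence the pairs $(r_i, c_1(E_i))$ with $i \notin F$ generate the subgroup
\[ \ZZ \oplus \mathrm{Im}(\Cl R) \subset \ZZ \oplus \Pic(D)/\ZZ H. \]
A class $x \in K_0(D)$ with $v(x) = 0$ satisfies $\chi(E_i, x) = r_i \chi(x) - c_1(E_i) \cdot c_1(x)$.
So it lies in $\bigoplus_{j \in F} \ZZ[s_j]$ if and only if $\chi(x) = 0$ and $c_1(x) \in \Delta(R)$.
Thus $c_1$ is an isometry from $\{ \sum_{j \in F} n_j [s_j] \mid \sum n_j = 0 \}$, with the form $\sum n_j^2$, onto $\Delta(R)$.

It remains to show that $\Delta(R) = 0$ forces $F = \emptyset$; this is an analogue of Friedman's obstruction to smoothing a single node \cite{Fri86}.
The space $T^1(\ol R)$ embeds in $H^1(\ol U, T_{\ol U})$.
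As $H^1(D, K_D) = 0$, its part of weight $-1$ embeds in $H^1(D, T_D \otimes K_D) = H^1(D, \Omega^1_D)$.
The weight $-1$ part of the obstruction to deforming $p^*L$ is the cup product with $c_1(L)$, with values in $H^2(D, K_D)$.
Along $\kappa_a$ this obstruction vanishes for $L = \OO(H)$ and for every $L$ that comes from $\Cl(R)$.
So the weight $-1$ part of $\kappa_a$ lies in $\Delta(R) \otimes \CC$.

If $\Delta(R) = 0$, then all $\xi_a'$ vanish and $\Yo$ is finite dimensional.
Then $\ol M$ gives an NCCR, and $F = \emptyset$ by Theorem \ref{thm IW} (2).
\end{proof}

\subsection{Reduction to a minimal collection}

\begin{prop} \label{prop descent}
After applying IW mutations to $M$, the module $\ol M$ has a block completion whose collection is minimal.
\end{prop}

\begin{proof}
Among all iterated mutations of $M$ and all block completions of their sections, choose one for which $\sum_i r_i$ is least.
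Suppose that it is not minimal.
Then $r_i' < r_i$ for some $i$, by Proposition \ref{prop polygon} (3).

If $i \in F$, mutate successively at all $j \in F$.
This does not change $\ol M$.
Since there are no arrows inside $F$, each of these ranks drops from $r_i$ to $r_i'$, and the rows indexed by $F$ are again equal.

If $i \notin F$, then $b_{ij}$ takes the same value for all $j \in F$.
So one of the two approximations in Proposition \ref{prop known} (2) involves only summands of $\ol M$.
Replacing the $i$-th summand is therefore a left or right mutation of $\ol M$ itself.
By Lemma \ref{lem section} it is the section of a mutation of $M$.
The formula for $b'$ shows that the rows indexed by $F$ remain equal.

In both cases $\sum_i r_i$ decreases, a contradiction.
\end{proof}

\subsection{On the non-commutative side}

\begin{lem} \label{lem simplex}
Let $\Delta \subset H^{\perp}$ be a primitive sublattice of type $A_{k-1}$ with $k \geq 2$.
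Let $L_1, \dots, L_k$ and $L_1', \dots, L_k'$ be line bundles such that in each family the differences of distinct members are the roots of $\Delta$.
Then some $\Psi \in \mathcal{G}$ maps the set $\{\iota_* L_j'\}$ onto the set $\{\iota_* L_j\}$.
\end{lem}

\begin{proof}
The isometries of $A_{k-1}$ are the permutations and their negatives.
So any two such families satisfy, after reordering, $L_j' = \beta + L_j$ or $L_j' = \beta - L_j$ for some $\beta \in \Pic D$.
For $k = 2$ the first relation can always be arranged, and a line bundle does the job.

For $k \geq 3$ it suffices to find one such family $\{x_j\}$ and an element of $\mathcal{G}$ that sends each $\iota_*\OO(x_j)$ to $\iota_*\OO(-x_j)$.
By Lemma \ref{lem twist} (2), the functor $\ST[-1]$ works if all $x_j$ are conics, and $\ST \circ (- \otimes p^*\OO(H)) \circ \ST[-1]$ works if all are lines.

Here $D$ is the blow-up of $\PP^2$ at $9 - d \geq 3$ points; let $h, e_1, e_2, \dots$ be the usual basis of $\Pic D$.
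Since $\Delta$ is primitive, its roots form a parabolic subsystem.
The Weyl group permutes the lines and permutes the conics.
So we may assume that $\Delta$ is spanned by a chain in the Dynkin diagram with simple roots $e_i - e_{i+1}$ and $h - e_1 - e_2 - e_3$.
Every such chain consists of the successive differences of a segment of one of the sequences
\begin{gather*}
(e_1, e_2, e_3, \dots), \qquad (h - e_1 - e_2, e_3, e_4, \dots), \\
(2h - e_1 - e_2 - e_3 - e_4, \ h - e_4, \ h - e_3, \ h - e_2, \ h - e_1).
\end{gather*}
The first two consist of lines and the third of conics.
\end{proof}

\begin{thm} \label{thm nccr}
Any two NCCRs of a compound del Pezzo singularity $R$ are $R$-linearly derived equivalent.
\end{thm}

\begin{proof}
Let $M$ and $N$ give NCCRs.
By Theorem \ref{thm lef} it suffices to compare $\End(\ol M)$ and $\End(\ol N)$.
If $\Delta(R) = 0$, both are endomorphism rings of tilting bundles on $Z$ by Proposition \ref{prop block}, and we are done.

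Otherwise, by Proposition \ref{prop descent} and Theorem \ref{thm IW} (1), we may assume that $\ol M$ and $\ol N$ have minimal block completions.
Both blocks have $k = \rk \Delta(R) + 1 \geq 2$ members, so they consist of line bundles by Proposition \ref{prop minimal} (1).
By Proposition \ref{prop polygon} (1), we may rotate each helix so that the members of the block have slope $\mu_1$.
Call them $L_j$ and $L_j'$.
Lemma \ref{lem thread} gives $\ol R$-linear equivalences
\[ \Perf \End(\ol M) \simeq {}^{\perp}\{\iota_* L_j\}, \qquad \Perf \End(\ol N) \simeq {}^{\perp}\{\iota_* L_j'\}. \]
By Proposition \ref{prop block}, the differences in each family are the roots of the primitive lattice $\Delta(R)$.
The functor $\Psi$ of Lemma \ref{lem simplex} therefore identifies the two categories.
It is $\ol R$-linear on the endomorphism ring of the tilting object by Lemma \ref{lem twist} (1).
\end{proof}

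\subsection{On the commutative side}

Let $\phi \colon Y \to X$ be a projective crepant resolution, and put $\ol Y := Y \times_X \Spec \ol R$.
The map $\phi$ is an isomorphism over the regular locus of $X$, so $\ol U \subset \ol Y$.

\begin{lem} \label{lem Ybar}
The scheme $\ol Y$ is a normal integral threefold, crepant over $\Spec \ol R$, with $H^1(\ol Y, \OO) = 0$.
The sequence $t_1, \dots, t_c$ is regular on $Y$.
\end{lem}

\begin{proof}
We use a splitting argument in the style of \cite{Kov00}.
Let $\mathcal{K}$ be the Koszul complex of $t_1, \dots, t_c$ on $Y$, and let $\nu \colon W \to Y$ be a resolution of the closure of $\ol U$.
A generator of $\omega_X$ trivializes $\omega_Y$, which makes $\mathcal{K}$ self-dual.
It also gives a section of $\omega_W$, because $\ol R$ has canonical singularities.
We obtain maps
\[ \mathcal{K} \to \mathrm{R}\nu_*\OO_W \to \mathrm{R}\nu_*\omega_W \to \mathcal{K}, \]
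of which the last is dual to the first.

On $\mathcal{H}^0(\mathcal{K}) = \OO_{\ol Y}$ the composite is multiplication by a function that equals $\pm 1$ on $\ol U$.
The ring $H^0(\ol Y, \OO)$ is local, as $\ol Y$ is connected and proper over $\ol R$.
So this function is a unit, and $\OO_{\ol Y}$ is a summand of $\nu_*\OO_W$.
The latter is torsion free of rank one on the closure of $\ol U$, so $\OO_{\ol Y} = \nu_*\OO_W$.

Thus $\ol Y$ is normal and integral of codimension $c$ in $Y$.
Hence the sequence is regular, and $\ol Y$ is crepant by adjunction.
Finally, $H^1(\ol Y, \OO) \subset H^1(W, \OO) = 0$.
\end{proof}

\begin{thm} \label{thm comm}
Every projective crepant resolution $Y$ of a compound del Pezzo singularity $R$ has a tilting complex whose endomorphism ring is an NCCR of $R$.
\end{thm}

\begin{proof}
It is enough to find a tilting complex $T$.
Indeed, $\End(T)$ is then derived equivalent to the regular scheme $Y$, so it has finite global dimension.
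It is MCM, because $\RHom(T,T)$ is self-dual over $R$.
On the regular locus of $X$ the complex $T^{\vee} \otimes T$ is therefore a vector bundle, so $T$ is a shift of a vector bundle there.
The module $M$ of sections of this bundle satisfies $\End(T) = \End_R(M)$.

If the closed fibre of $\phi$ has dimension at most one, then $\mathrm{R}^1\phi_*\OO_Y = 0$ by Lemma \ref{lem Ybar} and base change.
In this case $Y$ has a tilting bundle by \cite{VdB04a}.

Assume now that the closed fibre has dimension two.
The only crepant exceptional divisor over $\Spec \ol R$ is $D$, so $\ol Y$ and $Z$ are isomorphic in codimension one.
A very ample line bundle on $\ol Y$ corresponds to a big class $A \in \Pic D$, and $\ol Y = \Proj \bigoplus_j H^0(Z, p^*\OO(jA))$.
Let $A = A_+ + \sum a_i e_i$ be the Zariski decomposition, where the $e_i$ are lines and $a_i > 0$.
Let $f_1, \dots, f_k$ be the other lines orthogonal to $A_+$.
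All these lines are disjoint by the Hodge index theorem, and each has normal bundle $\OO(-1)^{\oplus 2}$ in $Z$.

Let $Z^+$ be the flop of $Z$ along the $e_i$.
The transform of $A$ restricts to $A_+$ on the transform of $D$, and it has degree $a_i$ on the flopped curves.
So it is nef, and it is semiample by the base point free theorem applied over the algebraic cone.
It defines a morphism $Z^+ \to \ol Y$ that contracts exactly the $f_j$.

Pull-back identifies $\Perf \ol Y$ with ${}^{\perp}\{\OO_{f_j}(-1)\} \subset \Db(Z^+)$.
This holds because, formally along $f_j$, the bundle $\OO \oplus \OO(1)$ is tilting and $\OO_{f_j}(-1)[1]$ is the simple object attached to $\OO(1)$ \cite{VdB04a}.
The flop equivalence $\Db(Z^+) \simeq \Db(Z)$ of \cite{BO95} fixes the sheaves $\OO_{f_j}(-1)$.
Composing with $\ST^{-1}$ and using Lemma \ref{lem twist} (2), we obtain
\[ \Perf \ol Y \simeq {}^{\perp}\{\iota_*\OO(f_j)\} \subset \Db(Z). \]

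If $k = 0$, this category has a tilting object.
If $k > 0$, the module $\bigoplus_j \Gamma_*(\OO(f_j))$ is modifying by Lemma \ref{lem acm}.
By Theorems \ref{thm IW} and \ref{thm NV}, all $\OO(f_j)$ occur in the helix of a very strong collection.
They have the same slope, so after rotating the helix Lemma \ref{lem thread} gives a tilting object of ${}^{\perp}\{\iota_*\OO(f_j)\}$.
It lifts to $Y$ by Lemma \ref{lem lift}.
\end{proof}

This completes the proof of Theorem \ref{thmA}, since an NCCR has $n - |F|$ simple modules.

\section{Mutations for cones over smooth del Pezzo varieties} \label{sect mut}

\begin{thm} \label{thm mutation}
Let $R$ be the completed cone over a smooth del Pezzo variety $V$ with $\dim V \geq 3$ and degree $d \geq 3$.
If $d \leq 4$, then $R$ has no NCCR.
If $d \geq 5$, then any two modules that give NCCRs of $R$ are connected by IW mutations.
\end{thm}

\begin{proof}
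We have $\Cl(R) = \Pic(V)/\ZZ H$.
By \cite{Fuj90}, either $d \leq 5$ and $\Pic V = \ZZ H$, or $V$ is one of the following:
$\PP^2 \times \PP^2$, its hyperplane section, or $(\PP^1)^3$ (for $d = 6$); the blow-up of $\PP^3$ at a point ($d = 7$); or $\PP^3$ ($d = 8$).

Let $M$ give an NCCR.
By Proposition \ref{prop descent} we may assume that $\ol M$ has a minimal block completion.
By Theorem \ref{thm lef} (2) it suffices to connect the modules $\ol M$ that arise in this way.

\vspace{2mm}
\noindent
\textbf{The case $d \leq 5$.}
Here $\Delta(R) = H^{\perp}$ has rank $9 - d$ and discriminant $d$, whereas $A_{9-d}$ has discriminant $10 - d$.
So $d = k = 5$, and $\ol M$ has two summands, of ranks $x \leq y$.
The block has rank one, and $P$ and $Q$ are triangles.

Put $a := 5 + x^2 + y^2$, which is twice the area of $P$.
Since $\sum r_i^2 q_i = 0$, the origin has barycentric coordinates $(5, x^2, y^2)/a$ in $Q$.
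The two vertices of $Q$ outside the block span, together with $0$, a triangle whose doubled area is $a/(x^2y^2)$ and also $5d/a$.
Hence $a = 5xy$.

Minimality says that each barycentric coordinate is at most $1/2$, so $y^2 \leq x^2 + 5$.
Then $5x^2 \leq a \leq 2x^2 + 10$, which gives $x = 1$ and $y = 2$.
Both bundles have first Chern class in $\ZZ H$.
By Proposition \ref{prop known} (1) they are unique up to twists by $H$.
So there is only one possible $\ol M$.

\vspace{2mm}
For $d \geq 6$ all $E_i$ are line bundles by Proposition \ref{prop minimal} (2).
So $\ol M$ is given by a set of $12 - d - k$ classes in $\Pic(V)/\ZZ H$.
Put $|x|^2 := (x \cdot H)^2/d - x^2$ on $\Pic(D)/\ZZ H$.
If $x = E_j - E_i$ with $i < j$, then $e := x \cdot H$ lies in $[0,d]$, and $x^2 = e - 2$ because $\chi(E_j, E_i) = 0$.
Therefore
\begin{equation} \label{eq diam}
|x|^2 = 2 - e(d-e)/d \leq 2.
\end{equation}

\vspace{2mm}
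\noindent
\textbf{The case $V = \PP^3$.}
The module $\ol M$ has two summands and $\Pic(V)/\ZZ H = \ZZ/2$, so $\ol M$ is unique.

\vspace{2mm}
\noindent
\textbf{The cases of Picard rank two.}
The group $\Pic(V)/\ZZ H$ is generated by the pull-back $h$ of a line under a birational morphism $D \to \PP^2$, and $|h|^2$ is $1/2$ or $2/7$.
There are three summands, so by \eqref{eq diam} their classes are $(j-1)h$, $jh$ and $(j+1)h$ for some $j$.
In particular $\Gamma_*(\OO(lh))$ is MCM for $|l| \leq 2$.
After twisting, it suffices to pass from $j = 0$ to $j = 1$.

Put $W := \Gamma_*(\OO \oplus \OO(h))$ and pull back the Koszul complex of $\PP^2$:
\[ 0 \to \OO(-h) \to \OO^{\oplus 3} \to E \to 0, \qquad 0 \to E \to \OO(h)^{\oplus 3} \to \OO(2h) \to 0. \]
We claim that both injections give left $(\add W)$-approximations, so that two left mutations replace $\OO(-h)$ by $\OO(2h)$.
For the second injection this follows from $H^1(\ol U, p^*\OO(-2h) \oplus p^*\OO(-h)) = 0$.
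For the first we need the surjectivity of
\[ H^0(D, \OO(h)) \otimes \Gamma_*(\OO(lh)) \to \Gamma_*(\OO((l+1)h)), \qquad l = 0, 1. \]
These modules are MCM, so by Nakayama's lemma we may check this on a smooth elliptic curve in $|H|$.
In negative degrees $m$ the target vanishes, because $h \cdot ((l+1)h + mH) < 0$.
In the other degrees we multiply the sections of a line bundle of degree three by those of a line bundle that is trivial or has degree at least three.
On an elliptic curve such a multiplication map is surjective.

\vspace{2mm}
\noindent
\textbf{The case $V = (\PP^1)^3$.}
The group $\Pic(V)/\ZZ H$ is a triangular lattice.
Its shortest vectors are $\pm x_1, \pm x_2, \pm x_3$, where the $x_i$ are the three conics and $|x_i|^2 = 2/3$.
Rescale so that they have length one.
By \eqref{eq diam}, $\ol M$ is a set of four points with mutual distances $1$ or $\sqrt{3}$.
Such a set is either a rhombus made of two unit triangles, or a star, that is, a point together with three pairwise non-adjacent neighbours.
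All these sets give modifying modules by Lemma \ref{lem acm}.

Suppose that one such set is obtained from another by reflecting one of its points in an adjacent point of the set.
Then the two modules are related by a mutation, given by a twist of
\[ 0 \to \OO(-x_i) \to \OO^{\oplus 2} \to \OO(x_i) \to 0. \]
Indeed, the maps are approximations because the relevant groups $H^1(\ol U, -)$ vanish when both modules are modifying.
Reflecting a leaf of a star in its centre gives a rhombus.
Any two rhombi that share a unit triangle are related by such a reflection.
Hence all the sets are connected.
\end{proof}

\end{document}
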